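\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\id}{\mathrm{id}}
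\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\muhom}{\mu\mathit{hom}}
\newcommand{\ms}{\mathit{ss}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{Calabi-Yau structures on microsheaves beyond Legendrian supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth Calabi-Yau structures on categories of microsheaves whose supports need be neither Legendrian nor subanalytic. The support may be any compact set without short Reeb chords, in a contact manifold with an oriented stable polarization. In a cosphere bundle we also obtain a relative Calabi-Yau structure on the left adjoint of microlocalization. This applies to cores of Liouville manifolds with no Weinstein hypothesis, and to sheaves locally constant along Anosov foliations.
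\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a closed oriented manifold, cap product with the fundamental class identifies cohomology with homology, for all local coefficients. A smooth Calabi-Yau structure is the corresponding datum on a category. It is a circle-invariant class whose cap product identifies Hochschild cohomology with Hochschild homology, for all bimodule coefficients. Manifolds with boundary correspond to the relative Calabi-Yau structures of Brav and Dyckerhoff \cite{BD1}.

Shende and Takeda produced such structures on categories of microsheaves, which model wrapped Fukaya categories of Weinstein manifolds \cite{GPS}. For a subanalytic Legendrian $\Lambda$ in the cosphere bundle of an oriented manifold, or more generally with Maslov data satisfying $w_1=0$, they orient the cosheaf of microsheaves on $\Lambda$ \cite[Thm.~7.3]{ST}. This yields absolute and relative Calabi-Yau structures on global sections. Their proof resolves $\Lambda$ into arboreal singularities and glues local computations. Kuo and Li \cite{KL2} later gave a canonical construction for compact subanalytic Legendrians in cosphere bundles, using contact isotopies and allowing ring spectra as coefficients. Christ and Lampetti \cite{CL} treat constructible sheaves on conically smooth stratified spaces.

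All of these results concern constructible objects. In general a microsupport is only coisotropic, and it may be very irregular. We show that the Calabi-Yau structures persist in this generality, under the following dynamical condition.

\begin{definition}
A compact subset $Z$ of a cooriented contact manifold \emph{has no short chords} if there are a contact form, with Reeb flow $\phi_t$, and an $\epsilon>0$, such that $\phi_t(Z)\cap Z=\varnothing$ for $0<t\le\epsilon$.
\end{definition}

\begin{example}
It is well known that a compact subanalytic isotropic $Z$ has no short chords. Indeed, for an analytic contact form $\alpha$, the map $(z,t)\mapsto\phi_t(z)$ pulls $\alpha$ back to $\alpha+dt$. So $dt$ vanishes along the compact subanalytic set $\{(z,t)\in Z\times[0,\epsilon]:\phi_t(z)\in Z\}$, and $t$ takes finitely many values on it.
\end{example}

\begin{example}
Every compact subset of a hypersurface transverse to a Reeb flow has no short chords, whatever its dimension or regularity.
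\end{example}

\subsection{Calabi-Yau structures}
We work over a field $k$. Our categories are not known to be compactly generated, so we use the notions of smoothness and Calabi-Yau structure for dualizable categories. For compactly generated categories these are the usual notions on compact objects. A Calabi-Yau structure always includes a lift to negative cyclic homology.

\begin{theorem}\label{thm:absolute}
Let $V$ be a contact manifold of dimension $2d+1$ with an oriented stable polarization, and let $Z\subset V$ be any compact subset with no short chords. Then the category $\mu\Sh_Z(Z)$ of microsheaves supported in $Z$ is dualizable and smooth, and it carries a Calabi-Yau structure of dimension $d$.
\end{theorem}

\begin{theorem}\label{thm:relative}
Let $M$ be a closed oriented $n$-manifold, and let $Z\subset S^*M$ be any compact subset with no short chords. Then $\Sh_Z(M)$ and $\mu\Sh_Z(Z)$ are dualizable and smooth. Microlocalization $\Sh_Z(M)\to\mu\Sh_Z(Z)$ preserves colimits and has a left adjoint. This adjoint carries a relative Calabi-Yau structure of dimension $n$, whose class depends only on $Z$ and the orientation of $M$.
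\end{theorem}

The hypothesis on chords cannot be dropped from Theorem \ref{thm:relative}. In every $S^*M$, the conclusion fails for some compact countable union of smooth Legendrians. For $M=S^1$ the hypothesis is necessary as well as sufficient (Proposition \ref{prop:sharp}).

\subsection{Applications}
The core of a Liouville manifold need not be isotropic, and there are Liouville manifolds which admit no Weinstein structure \cite{Mc}.

\begin{corollary}\label{cor:liouville}
For every finite type Liouville manifold of dimension $2d$ with an oriented stable polarization, the category of microsheaves on the core is smooth and Calabi-Yau of dimension $d$.
\end{corollary}

In comparison, Ganatra's smooth Calabi-Yau structure on the wrapped Fukaya category \cite{Ga} requires the Liouville manifold to be nondegenerate.

Theorem \ref{thm:relative} also applies to the conormal of the weak stable foliation of any Anosov flow. In Section \ref{sec:anosov} we give an instance in which the only constructible objects are local systems, and the categories attached to small balls in $M$ are not smooth. The Calabi-Yau structure then cannot be glued from smooth local pieces.

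\begin{remark}
What we extend is thus the global conclusion of \cite{ST}. Their local notion of orientation presupposes constructibility, and we do not generalize it. We also leave open whether Theorem \ref{thm:absolute} holds for Maslov data which do not come from a stable polarization.
\end{remark}

\subsection{Method}
Section \ref{sec:classes} constructs a circle-invariant fundamental class for arbitrary closed sets. The underlying class generalizes the acceleration map of \cite{KL2}. To make it invariant, we filter Hochschild homology by the time of a Hamiltonian flow and use a degree argument at small times. The filtration comes from the projectors of Tamarkin and Chiu \cite{Ta,Chi}, whose traces and circle actions are studied in \cite{KSZ,LZ}.

Section \ref{sec:doubling} represents microsheaves by sheaves. The idea of doing this by doubling is due to Guillermou \cite{Gu}, and was developed under isotropy hypotheses in \cite{NS,KL1}. We use a generation argument which needs no hypothesis on supports.

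Section \ref{sec:duality} proves nondegeneracy. As in \cite{KL2}, the inverse dualizing bimodule is a small positive pushoff and the duality comes from Sato's triangle. We also use Kuo's wrapping \cite{Ku} and Zhang's results on arbitrary closed microsupports \cite{Zh}. Section \ref{sec:contact} passes to general contact manifolds by a variant of Shende's embedding trick \cite{Sh}.

\section{Review}

\subsection{Categorical setting}
Categories are $k$-linear stable $\infty$-categories, and $\Hom$ denotes the mapping complex. A functor is \emph{continuous} if it preserves colimits. A presentable category is \emph{dualizable} if it is so for the Lurie tensor product over $\Vect$. This property passes to retracts by continuous functors.

For dualizable $\cC$, the category $\End(\cC)=\cC^\vee\otimes\cC$ of continuous endofunctors has a cyclic trace $\Tr:\End(\cC)\to\Vect$, and the pairing $\Tr(KK')$ is perfect. One calls $\cC$ \emph{smooth} if $\id$ is compact in $\End(\cC)$. Equivalently, $\Tr$ is corepresented by an object $\id^!$, and then
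\[ \Tr(K)\simeq\Hom(\id^!,K),\qquad \Hom(\id,K)\simeq\Tr(\id^!K). \]
See \cite[Sec.~2]{BD2} or \cite[Sec.~2]{KL2}.

\subsection{Hochschild homology and Calabi-Yau structures}
Put $\HH(\cC)=\Tr(\id)$. A functor $f:\cC\to\cD$ with a continuous right adjoint $f^r$ induces
\begin{equation}\label{eq:functoriality}
\HH(\cC)\to\Tr(f^rf)\simeq\Tr(ff^r)\to\HH(\cD),
\end{equation}
whose cofiber is denoted $\HH(\cD|\cC)$. There is an $S^1$-action on $\HH$ for which these composites are coherently equivariant. This construction makes sense in any symmetric monoidal $(\infty,2)$-category and commutes with symmetric monoidal functors \cite[Sec.~2]{HSS}. We write $\HH_d=H^{-d}(\HH)$ and $\HC^-_d=H^{-d}(\HH^{S^1})$.

With $S=\cofib(ff^r\to\id)$, the factorization \eqref{eq:functoriality} gives a map $\HH(\cD|\cC)\to\Tr(S)$.

\begin{definition}\label{def:CY}
Let $\cC$ and $\cD$ be smooth. A class $\theta\in\HH_d(\cC)$ is \emph{nondegenerate} if
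\[ \Hom(\id,K)\to\Tr(K)[-d],\qquad \psi\mapsto\psi_*\theta, \]
is an isomorphism for all $K\in\End(\cC)$. A class $\theta\in\HH_n(\cD|\cC)$ is \emph{nondegenerate} if its boundary in $\HH_{n-1}(\cC)$ is nondegenerate and
\[ \Hom(\id,K)\to\Tr(SK)[-n],\qquad \psi\mapsto\psi_*\theta, \]
is an isomorphism for all $K\in\End(\cD)$. A \emph{(relative) Calabi-Yau structure} is a lift of a nondegenerate class to $\HC^-$.
\end{definition}

The displayed conditions say that $\id^![d]\to\id$, respectively $\id^![n]\to S$, is invertible. In the relative case, two of the three vertical arrows in the map of triangles of \cite[Sec.~4]{BD1} are then invertible, hence so is the third.

\subsection{Sheaves and kernels}
Until Section \ref{sec:contact}, $M$ is a closed oriented manifold of dimension $n\ge1$. We use the results of \cite{KS} for unbounded complexes, as in \cite{NS,Zh}. Write $\ms(F)\subset S^*M$ for the microsupport at infinity. For closed $Y\subset S^*M$, let $\widehat Y\subset T^*M$ be the union of the zero section and the cone on $Y$.

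We identify $\End(\Sh(M))$ with $\Sh(M\times M)$, the first factor being the output. The identity is $\one=k_\Delta$, and $\Tr(K)=\Gamma(\Delta,K)$.

The subcategory $\Sh_Y=\Sh_Y(M)$ of sheaves with $\ms(F)\subset Y$ is closed under limits and colimits. Let $\one\to P_Y$ be the reflection onto it, and put $Q_Y=\fib(\one\to P_Y)$. Then $\Sh_Y$ is dualizable, and $\End(\Sh_Y)$ is the image of the localization $K\mapsto P_YKP_Y$, with the same trace.

For closed $A\subset Y$, set
\[ \cC(Y,A)=\{F\in\Sh_Y: P_AF=0\}. \]
This is the image of $E=Q_AP_Y=\fib(P_Y\to P_A)$. It is dualizable, and its endofunctors form the full subcategory of $\End(\Sh_Y)$ on the kernels $EKE$. There is an equivariant cofiber sequence
\begin{equation}\label{eq:localization}
\HH(\cC(Y,A))\to\HH(\Sh_Y)\to\HH(\Sh_A),
\end{equation}
whose underlying sequence is the trace of $E\to P_Y\to P_A$ \cite[Sec.~3]{HSS}.

\subsection{Microlocalization}
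For a kernel $K$, let $\mu K=\muhom(\one,K)$. This is a conic sheaf on $T^*_\Delta(M\times M)=T^*M$, supported in the microsupport of $K$, and $\mu\one=k_{T^*M}$. By \cite[Sec.~4.3]{KS} and the orientation of $M$,
\[ \Gamma(T^*M,\mu K)=\Hom(\one,K),\qquad \Gamma_c(T^*M,\mu K)=\Tr(K)[-n]. \]
This gives \emph{Sato's triangle}
\begin{equation}\label{eq:sato}
\Tr(K)[-n]\to\Hom(\one,K)\to\Gamma(S^*M,\mu K)\xrightarrow{\ \delta\ }\Tr(K)[1-n],
\end{equation}
whose first map is the product with the Thom class of the diagonal.

For sheaves $F,G$, let $[F,G]$ be the kernel with $\Hom(K,[F,G])=\Hom(KF,G)$. By definition $\mu[F,G]=\muhom(F,G)$. If $F,G\in\Sh_Y$ then $[F,G]\in\End(\Sh_Y)$.

We use Zhang's cut-off lemma and K\"unneth formula \cite{Zh}, valid for all closed sets, in the following form.
\begin{itemize}
\item[(Z1)] $\ms(Q_YF)$ lies in the closure of $S^*M\setminus Y$.
\item[(Z2)] If $K\simeq P_YKP_{Y'}$, the microsupport of $K$ lies in $\widehat Y\times(-\widehat{Y'})$. In particular $\mu K$ is supported in $\widehat Y\cap\widehat{Y'}$.
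\end{itemize}

The sheaf of categories $\mu\Sh$ on $S^*M$ is the sheafification of $\Omega\mapsto\Sh(M)/\Sh_{S^*M\setminus\Omega}$. Write $\cM=\mu\Sh(S^*M)$, and let $m:\Sh(M)\to\cM$ be the natural functor. The support of $mF$ is $\ms(F)$. The sheaf of morphisms from $mF$ to $mG$ is $\muhom(F,G)$, and $m$ acts on morphisms by the second map of \eqref{eq:sato} for $K=[F,G]$; see \cite[Thm.~6.1.2]{KS} and \cite{NS}. The category $\mu\Sh_Z(Z)\subset\cM$ consists of the objects supported in $Z$.

\subsection{Nonnegative flows}
A \emph{Hamiltonian} is a smooth function $H$ on $T^*M\setminus M$, homogeneous of degree one, extended by zero to $M$. Let $\phi^H_t$ be its flow. Reeb flows on $S^*M$ are the flows of positive Hamiltonians.

By \cite[Thm.~3.7]{GKS} there is a unique sheaf $K^H$ on $M\times M\times\R$ which restricts to $\one$ at $t=0$, and whose microsupport off the zero section is $\{(\phi_t^H(p),-p,t,-H(p))\}$. Uniqueness holds over any interval containing $0$. The slices $T^H_t$ satisfy $T^H_sT^H_t\simeq T^H_{s+t}$ in families, and $\ms(T^H_tF)=\phi^H_t(\ms(F))$.

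Suppose $H\ge0$, and let $\pi$ be the projection forgetting $\R$. Then $\pi_!K^H_{(a,b]}=0$, so
\begin{equation}\label{eq:slice}
T^H_b\simeq\pi_!K^H_{(a,b)}[1]\qquad(a<b).
\end{equation}
Connecting maps and inclusions of intervals give the \emph{continuation maps} $T^H_a\to T^H_b$. They are compatible with the group law, and $T^H_b=\colim_{a<b}T^H_a$; see \cite[Sec.~3]{Ku}. Put $W^H_t=\fib(\one\to T^H_t)$ for $t>0$. We need four standard facts.
\begin{itemize}
\item[(F1)] $W^H_tF$ is left and right orthogonal to $\Sh_{\{H=0\}}$, and $\ms(W^H_tF)$ lies in the support of $H$.
\item[(F2)] Up to isomorphism, $F\to T^H_tF$ depends only on the germ of $H$ along $\bigcup_{0\le s\le t}\phi^H_s(\ms(F))$.
\item[(F3)] For $s\ge2t$, the continuation maps $W^H_t\to W^H_tT^H_s$ and $W^H_t\to T^H_sW^H_t$ vanish.
\item[(F4)] For $H(p)=|p|$ and small $t>0$, we have $T^H_t\simeq k_{\{\mathrm{dist}<t\}}[n]$, and $\one\to T^H_t$ is the Thom class.
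\end{itemize}
The orthogonality in (F1) holds because $T^H_t$ is an equivalence and $\one\to T^H_t$ is invertible on $\Sh_{\{H=0\}}$. The microsupport bound is in \cite[Sec.~5]{Zh}. For (F2) and (F4), see \cite[Prop.~3.12 and Ex.~3.10, 3.11]{GKS}. For (F3), the map $W^H_t\to W^H_tT^H_t$ is killed both by composing with $W^H_tT^H_t\to T^H_t$ and by precomposing with $T^H_t[-1]\to W^H_t$. Two successive such maps therefore compose to zero. The other side is symmetric.

\section{Fundamental classes}\label{sec:classes}
In this section the closed subsets of $S^*M$ are arbitrary.

Suppose a kernel $K$ is equipped with a map $\one\to K$, and $\mu K$ is supported in $\widehat N$. Then $k_{T^*M}\to\mu K$ factors uniquely through $k_{\widehat N}$. Taking compactly supported sections gives a map
\begin{equation}\label{eq:acceleration}
\Gamma_c(\widehat N,k)[n]\to\Tr(K),
\end{equation}
natural in $N$ and $\one\to K$. By (Z2) we may take $K=P_N$. We obtain maps
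\[ a_N:\Gamma_c(\widehat N,k)[n]\to\HH(\Sh_N), \]
natural for shrinking $N$. Our aim is to make them $S^1$-equivariant.

\subsection{A filtered model}
Let $\cT$ be $\Sh(\R)$ with the convolution product $\star$. Then $\Sh(M\times\R)=\Sh(M)\otimes\cT$ is a dualizable $\cT$-module, whose $\cT$-linear endofunctors are the sheaves on $M\times M\times\R$. For a Hamiltonian $H\ge0$, let $\cS_H\subset\Sh(M\times\R)$ consist of the sheaves microsupported in $\{\tau+H(p)\le0\}$, where $\tau$ is dual to $t$.

\begin{proposition}\label{prop:projector}
The reflection onto $\cS_H$ is the $\cT$-linear functor with kernel
\[ k_{\Delta\times\{0\}}=K^H_{\{0\}}\longrightarrow\cP_H:=K^H_{(0,\infty)}[1]. \]
Moreover $\pi_!\cP_H=P_{\{H=0\}}$.
\end{proposition}

\begin{proof}
For $H=0$, the first claim says that $F\to k_{(0,\infty)}[1]\star F$ is the reflection onto sheaves microsupported in $\{\tau\le0\}$. This is Tamarkin's cut-off lemma \cite{Ta}, \cite[Sec.~3]{GS}.

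In general, let $q_1,q_2:M\times M\times\R\to M\times\R$ be the projections and put $\Phi F=q_{1!}(K^H\otimes q_2^*F)$. Thus $(\Phi F)_t=T^H_tF_t$, and $\Phi$ is invertible, with inverse defined by $-H$. Nonzero covectors in the microsupport of $K^H$ have nonzero first component, so the tensor product is noncharacteristic. By \cite[Props.~5.4.4, 5.4.14]{KS}, each point in the microsupport of $\Phi F$ arises from a point $(p,t,\tau)$ in that of $F$. It equals $(\phi_t^H(p),t,\tau-H(p))$ if $p\ne0$, and $(p',t,\tau)$ with $p'$ in the zero section if $p=0$. The same applies to $\Phi^{-1}$, so $\Phi(\cS_0)=\cS_H$. By the group law, conjugation by $\Phi$ takes convolution with $k_I$ to the functor with kernel $K^H_I$, for intervals $I$. This proves the first claim.

The functor $\pi_!$ on kernels is monoidal, so $\one\to\pi_!\cP_H$ is a localization of $\Sh(M)$. We have $\cP_H(F\boxtimes k_\R)=((\pi_!\cP_H)F)\boxtimes k_\R$. Hence $F$ is local exactly when $F\boxtimes k_\R\in\cS_H$, that is, when $\ms(F)\subset\{H=0\}$.
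\end{proof}

If $H\le H'$ then $\cS_{H'}\subset\cS_H$, so there is a unique map $\cP_H\to\cP_{H'}$ under $k_{\Delta\times\{0\}}$. By \eqref{eq:slice} we get maps
\begin{equation}\label{eq:filtration}
\one\to T^H_t=\pi_!\big((\cP_H)_{(-\infty,t)}\big)\to P_{\{H=0\}},
\end{equation}
functorial in $H\ge0$ and $t>0$. For $c\ge1$, the continuation maps $T^H_t\to T^H_{ct}=T^{cH}_t$ form a family over $t\ge0$ which is the identity at $t=0$. By uniqueness, they are the maps induced by $H\le cH$.

\subsection{Small times}

\begin{lemma}\label{lem:pushoff}
For $H>0$ there is an isomorphism $\colim_{t\to0^+}\Hom(T^H_t,K)\simeq\Tr(K)[-n]$, natural in $K$ and compatible with the maps to $\Hom(\one,K)$.
\end{lemma}

\begin{proof}
For $H=|p|$ this follows from (F4). Any two positive Hamiltonians satisfy $H\le cH'\le c^2H\le c^3H'$ for some $c$. So the pro-object $(T^H_t)_{t\to0^+}$ under $\one$ is independent of $H$.
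\end{proof}

\begin{lemma}\label{lem:small}
Let $H\ge0$ have zero set $N\subset S^*M$. For small $t>0$, the sheaf $\mu T^H_t$ is supported in $\widehat N$, and \eqref{eq:acceleration} is an isomorphism $\Gamma_c(\widehat N,k)[n]\simeq\Tr(T^H_t)$.
\end{lemma}

\begin{proof}
Let $g$ be the geodesic flow for a fixed small time, and let $G=k_U[n]$ be its kernel, as in (F4). Let $e_t:S^*M\to M\times M$ send $p$ to the base point of $(g\phi^H_t(p),-p)$. The map $e_0$ is an embedding onto $\partial U$. So for small $|t|$ the $e_t$ are embeddings, and they bound a smooth family of open domains $U_t$ with $U_0=U$.

The conic Lagrangian $\{(g\phi^H_t(p),-p,t,-H(p))\}$ is then the outward conormal of $\bigcup_tU_t\times\{t\}$. By uniqueness of $K^H$, the family $G^{-1}k_{U_t}[n]$ is the family $T^H_t$. The $dt$-component of the conormal shows that the outward normal velocity of $\partial U_t$ at $e_t(p)$ is a positive multiple of $H(p)$. Thus the $U_t$ increase, and $G$ takes the continuation map to the natural map $k_U[n]\to k_{U_t}[n]$. If $H(p)>0$, then $e_0(p)\in U_t$ for $t>0$. If $H(p)=0$, then $dH(p)=0$, so $e_0(p)=e_t(p)\in\partial U_t$. Therefore
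\[ \overline U\setminus U_t=e_0(N)\qquad(t>0). \]

It follows first that $\Hom(\one,\one)\to\Hom(\one,T^H_t)$ is an isomorphism, both sides being $\Gamma(U,k)$.

Next, composition with $G$ is an autoequivalence of $\Sh(M\times M)$ which moves microsupports in $(T^*M\setminus M)\times T^*M$ by $g\times\id$. It therefore identifies $\mu T^H_t|_{S^*M}$ with $\muhom(k_U,k_{U_t})$, viewed on the outward conormal of $U$, which we identify with $\partial U$. Sato's triangle for the constructible sheaf $k_U$ computes the latter as
\[ \cofib\big(k_{\overline U}\otimes k_{U_t}\to\mathcal{H}om(k_U,k_{U_t})\big)=\cofib\big(k_{\overline U\cap U_t}\to k_{\overline U}\big)=k_{\overline U\setminus U_t}. \]
This formula holds also for $t=0$, and continuation induces restriction.

So $\mu T^H_t$ is supported in $\widehat N$, and $k_{\widehat N}\to\mu T^H_t$ is an isomorphism off the zero section and on global sections. By \eqref{eq:sato}, it is an isomorphism on compactly supported sections.
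\end{proof}

\subsection{The circle action}

\begin{proposition}\label{prop:equivariant}
Let $N$ range over a finite poset of closed subsets of $S^*M$. The diagram $N\mapsto\Gamma_c(\widehat N,k)[n]$ admits an $S^1$-action for which the transformation $(a_N)$ is equivariant.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:projector}, $\cS_H$ is a dualizable $\cT$-module. For $H\le H'$, the reflection $\cS_H\to\cS_{H'}$ has a continuous $\cT$-linear right adjoint. Hence the Hochschild homology relative to $\cT$,
\[ \HH(\cS_H/\cT)\in\Fun(BS^1,\Sh(\R)), \]
is functorial in $H$. Its underlying sheaf is the pushforward to $\R$ of $\cP_H|_{\Delta\times\R}$.

Base change along the symmetric monoidal functor $\Gamma_c:\cT\to\Vect$ takes $\cP_H$ to $P_{\{H=0\}}$, and so takes $\cS_H$ to $\Sh_{\{H=0\}}$. The trace of the second map in \eqref{eq:filtration} therefore underlies the equivariant map
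\[ \Gamma_c\big((-\infty,t),\HH(\cS_H/\cT)\big)\to\Gamma_c\big(\R,\HH(\cS_H/\cT)\big)=\HH(\Sh_{\{H=0\}}), \]
functorially in $H$ and $t$.

For each $N$ in the poset choose $h_N\ge0$ with zero set $N$, and put $H_N=\sum_{N'\supset N}h_{N'}$. Then $H_N$ has zero set $N$, and it increases as $N$ shrinks. By naturality of \eqref{eq:acceleration}, the transformation $a_N$ factors through $\Tr(T^{H_N}_t)$. For small $t$, the first map of this factorization is an isomorphism by Lemma \ref{lem:small}.
\end{proof}

We will not need to identify this action. If a complex $X$ with $S^1$-action has no cohomology in degrees below $i$, then $H^i(X^{S^1})=H^i(X)$. So classes of lowest degree lift uniquely.

Now let $Z,A\subset S^*M$ be disjoint closed sets, and put
\[ Y=Z\cup A,\qquad \cC=\cC(Y,A),\qquad E=Q_AP_Y,\qquad f=P_Z|_\cC:\cC\to\Sh_Z. \]
The right adjoint of $f$ is $Q_A$, which is continuous. We have
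\[ \HH(\Sh_Z|\cC)=\Tr(\Pi),\qquad \Pi=\cofib(E\to P_Z)=P_Z\sqcup_{P_Y}P_A. \]
The pushout of $k_{\widehat Z}\leftarrow k_{\widehat Y}\to k_{\widehat A}$ is the constant sheaf $k_M$ on the zero section. So we get a map $k_M\to\mu\Pi$, through which $\mu\one\to\mu\Pi$ factors.

\begin{definition}\label{def:theta}
The \emph{fundamental class} $\theta\in\HH_n(\Sh_Z|\cC)$ is the image of $1$ under the induced map $\Gamma(M,k)\to\Tr(\Pi)[-n]$.
\end{definition}

By construction, the first map of \eqref{eq:sato} sends $\theta$ to the unit $\one\to\Pi$.

By (Z2), $\mu E\to\mu P_Y$ is an isomorphism near $Z$. The unit $\one\to P_Y$ thus gives a section $u\in\Gamma(Z,\mu E)$, and $\Gamma(Z,\mu E)$ is a summand of $\Gamma(S^*M,\mu E)$. The fiber of $\Gamma_c(\widehat Y,k)\to\Gamma_c(\widehat A,k)$ is $\Gamma_c(Z\times\R_{>0},k)=\Gamma(Z,k)[-1]$. On it, $a_Y$ and $a_A$ induce, up to sign, the map
\begin{equation}\label{eq:boundary}
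\Gamma(Z,k)[n-1]\to\HH(\cC),\qquad c\mapsto\delta(cu).
\end{equation}
In particular the boundary of $\theta$ is $\pm\delta(u)$.

\begin{corollary}\label{cor:lifts}
\leavevmode
\begin{enumerate}
\item The class $\theta$ has a distinguished lift to $\HC^-_n(\Sh_Z|\cC)$, compatible with enlarging $A$.
\item Let $O\subset Z$ be relatively open with $H^i_c(O,k)=0$ for $i<r$, and let $c\in H^r(Z,k)$ come from $H^r_c(O,k)$. Then $\delta(cu)$ lifts to $\HC^-_{n-1-r}(\cC)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Apply Proposition \ref{prop:equivariant} to $Y,Z,A$ and take pushouts. By \eqref{eq:localization} we get an equivariant map $\Gamma(M,k)[n]\to\HH(\Sh_Z|\cC)$. The class $1$ has lowest degree, so it lifts uniquely. Any two systems of Hamiltonians are dominated by their sum, and the construction is functorial in $H$ and $t$. So the resulting lift is independent of choices. For $A\subset A'$, apply the proposition to the poset containing both triples.

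(2) Apply the proposition to $Y\supset Y\setminus O\supset A$ and take fibers. The composite of $\Gamma_c(O,k)[n-1]\to\Gamma(Z,k)[n-1]$ with \eqref{eq:boundary} is then equivariant, and $c$ comes from a class of lowest degree.
\end{proof}

\section{From microsheaves to sheaves}\label{sec:doubling}
Fix a positive Hamiltonian $H_0$ with flow $\phi_t$. Write $R_t=T^{H_0}_t$ and $W_t=W^{H_0}_t$. The functor $R_t$ induces an autoequivalence of $\cM$ which moves supports by $\phi_t$. Lemma \ref{lem:pushoff} and \eqref{eq:sato}, applied to $K=[F,G]$, give
\begin{equation}\label{eq:microhom}
\Hom_\cM(mF,mG)\simeq\colim_{t\to0^+}\Hom(W_tF,G),
\end{equation}
compatibly with the maps from $\Hom(F,G)$.

\subsection{Doubling an arbitrary microsheaf}

\begin{lemma}\label{lem:generation}
The objects $mF$ generate $\cM$ under cones and retracts.
\end{lemma}

\begin{proof}
Let $\cF_0\in\cM$ and $p\in S^*M$. On some neighborhood $\Omega$ of $p$ we have $\cF_0\simeq mF$. Let $N$ be the complement of an open neighborhood of $p$ whose closure lies in $\Omega$. By (Z1), the support of $mQ_NF$ is a compact subset of $\Omega$. So the map $mQ_NF\to\cF_0$ on $\Omega$ extends by zero to $S^*M$. It is invertible near $p$.

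A finite sum of such maps gives $mG_0\to\cF_0$ which locally has a section. If $\cF_1$ is its cofiber, then $\cF_0\to\cF_1$ is locally zero. Iterating, we get locally zero maps
\[ \cF_0\to\cF_1\to\dots\to\cF_{2n}, \]
each with fiber in the image of $m$. Since $\dim S^*M=2n-1$, we can cover $S^*M$ by open sets $\Omega_1,\dots,\Omega_{2n}$, each a disjoint union of arbitrarily small open sets. We may thus assume that the $i$th map vanishes on $\Omega_i$.

Suppose a map $g$ vanishes on $\Omega$ and a map $g'$ vanishes on $\Omega'$. Over $\Omega\cup\Omega'$, the map $g$ lifts to a section of the sheaf of morphisms with support in $\Omega'\setminus\Omega$. Such sections may be computed on $\Omega'$, so $g'$ kills them. Thus $g'g$ vanishes on $\Omega\cup\Omega'$.

By induction $\cF_0\to\cF_{2n}$ is zero. So $\cF_0$ is a retract of its fiber, which is an iterated extension of objects in the image of $m$.
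\end{proof}

\begin{proposition}\label{prop:doubling}
For any $\cF\in\cM$, there are arbitrarily small $t>0$ for which there is a sheaf $G$ and a triangle $mG\to\cF\to R_t\cF$.
\end{proposition}

\begin{proof}
We form pro-categories in a larger universe, and use the same symbol for a functor and its extension to pro-objects. The functor $m:\Pro(\Sh(M))\to\Pro(\cM)$ has a left adjoint $\ell$. By \eqref{eq:microhom}, the counit $\ell mF\to F$ is the map $(W_sF)_{s\to0^+}\to F$. Its cofiber is $(R_sF)_{s\to0^+}$.

Also by \eqref{eq:microhom}, $m$ kills the continuation maps $R_sF\to R_{s'}F$ for $s<s'$. So $m$ inverts the counit. The unit $\cF\to m\ell\cF$ is therefore invertible for $\cF=mF$, and then for all $\cF\in\cM$ by Lemma \ref{lem:generation}.

For a category $\cE$, let $\cE^\infty=\colim_i\prod_{j\ge i}\cE$ be the category of germs of sequences. The category $\Sh(M)^\infty$ is idempotent complete, being a filtered colimit of such \cite[Sec.~4.4.5]{Lu}. Consider
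\[ \mathbf W:\Sh(M)\to\Sh(M)^\infty,\qquad F\mapsto(W_{1/j}F)_j. \]
By (F3), $\mathbf W$ also kills $R_sF\to R_{s'}F$ for $s<s'$. Hence $\mathbf W\ell mF\simeq\mathbf WF$ is a constant pro-object. By Lemma \ref{lem:generation}, $\mathbf W\ell\cF$ is constant for every $\cF\in\cM$. Write it as $(G_j)_j$.

There is a triangle of functors $\Sh(M)\to\cM^\infty$ given by
\[ (mW_{1/j}F)_j\to(mF)_j\to(R_{1/j}mF)_j. \]
Evaluate it on the pro-object $\ell\cF$, and use $m\ell\cF\simeq\cF$. We get a triangle $(mG_j)_j\to(\cF)_j\to(R_{1/j}\cF)_j$ in $\cM^\infty$. This gives the required triangles for $t=1/j$ and all large $j$.
\end{proof}

\subsection{Sets with no short chords}
Let $Z\subset S^*M$ have no short chords. Write $Z_t=\phi_t(Z)$ and $Z_I=\bigcup_{t\in I}Z_t$, and similarly for other sets.

\begin{definition}
A closed set $A\subset S^*M$ is \emph{admissible} if, for some $H_0>0$ and $\epsilon>0$,
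\[ Z\cap Z_{(0,2\epsilon]}=\varnothing,\qquad Z_\epsilon\subset A,\qquad A\cap Z_{[0,\epsilon)}=\varnothing. \]
\end{definition}

For suitable $H_0$ and small $\epsilon$, the set $A=Z_\epsilon$ is admissible. Any two admissible sets $A,A'$ lie in a third, namely $A\cup A'\cup Z_{\epsilon'}$ for sufficiently small $\epsilon'$.

Fix an admissible $A$, and put $Y=Z\cup A$. Choose $H\ge0$ equal to $H_0$ near $Z_{[0,\epsilon/2]}$ and to zero near $A$. Set
\[ T=T^H_{\epsilon/2},\qquad D=\fib(\one\to T). \]

\begin{lemma}\label{lem:double}
Let $F,G\in\Sh_Y$.
\begin{enumerate}
\item $\ms(TF)\subset Z_{\epsilon/2}\cup A$ and $\ms(DF)\subset Z\cup Z_{\epsilon/2}$.
\item The map $P_YTF\to P_ATF\simeq P_AF$ is invertible. Hence $P_YDF\simeq Q_AF$ over $F$.
\item $\Hom(R_sDF,G)=0$ for $0<s<\epsilon/2$, and $\Hom(G,DF)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The flow of $H$ carries $Y$ to $Z_{\epsilon/2}\cup A$. By (F1), $\ms(DF)$ misses $A$.

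(2) We have $P_ATF\simeq P_AF$ by (F1), so it suffices to show that $P_YTF\in\Sh_A$. Choose $\epsilon/2=t_1<t_2<\cdots$ tending to $\epsilon$. The compact set $Z_{[t_i,t_{i+1}]}$ misses $Y$. So there is $H_i\ge0$ equal to $H_0$ near it and to zero near $Y$. Put $F_1=TF$ and $F_{i+1}=T^{H_i}_{t_{i+1}-t_i}F_i$, so that $\ms(F_i)\subset Z_{t_i}\cup A$. The microsupport of $F_\infty=\colim F_i$ lies in $Z_{[t_i,\epsilon]}\cup A$ for every $i$, hence in $A$. By (F1), $P_YTF\simeq P_YF_\infty=F_\infty$.

(3) For $0<s<\epsilon/2$, the set $Y_{-s}$ misses $Z_{[0,\epsilon/2]}$. By (F2), we may arrange that $H$ vanishes on $Y_{-s}$ without changing $DF$. By (F1), $DF$ is then orthogonal on both sides to $R_{-s}G$. This gives the first claim. The second follows since $G=\colim_{s\to0^+}R_{-s}G$.
\end{proof}

\begin{proposition}\label{prop:equivalence}
Microlocalization near $Z$ is an equivalence $\cC(Y,A)\xrightarrow{\sim}\mu\Sh_Z(Z)$. Moreover, for $F\in\cC(Y,A)$ and $G\in\Sh_Y$, it induces $\Hom(F,G)\simeq\Gamma(Z,\muhom(F,G))$.
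\end{proposition}

\begin{proof}
For such $F$ and $G$ we have
\[ \Hom(F,G)\simeq\Hom(DF,G)\simeq\Gamma(S^*M,\muhom(DF,G))\simeq\Gamma(Z,\muhom(F,G)). \]
The first isomorphism is Lemma \ref{lem:double}(2). The second is Lemma \ref{lem:double}(3) together with \eqref{eq:microhom}. For the third, Lemma \ref{lem:double}(1) shows that $\ms(DF)\cap Y\subset Z$ and that $mDF\to mF$ is invertible near $Z$. This proves the last claim, and so full faithfulness.

Let $\cF\in\mu\Sh_Z(Z)$. Proposition \ref{prop:doubling} gives $t<\epsilon$ and $G\in\Sh_{Z\cup Z_t}$ with $mG\simeq\cF$ near $Z$. Choose $H'\ge0$ equal to $H_0$ near $Z_{[t,\epsilon]}$ and to zero near $Z$. Then $G'=T^{H'}_{\epsilon-t}G$ lies in $\Sh_Y$, and $mG'\simeq\cF$ near $Z$ by (F1). The same holds for $Q_AG'\in\cC(Y,A)$.
\end{proof}

\section{Nondegeneracy}\label{sec:duality}

\subsection{Smoothness}

\begin{proposition}\label{prop:smooth}
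If $Y\subset S^*M$ has no short chords, then $\Sh_Y$ is smooth. For a Reeb flow witnessing the hypothesis, $\id^![n]\simeq P_YR_tP_Y$ for small $t>0$.
\end{proposition}

\begin{proof}
For small $0<s<t$, the set $Y_{[s,t]}$ misses $Y$. For $F\in\Sh_Y$, (F2) identifies $R_sF\to R_tF$ with a continuation map for a Hamiltonian vanishing on $Y$. By (F1), $P_YR_sP_Y\to P_YR_tP_Y$ is invertible. So by Lemma \ref{lem:pushoff}, this kernel corepresents $\Tr[-n]$ on $\End(\Sh_Y)$.
\end{proof}

From now on $Z$ has no short chords and $A=Z_\epsilon$ is admissible. We keep the notations $Y,\cC,E,f,u,\theta$ of Section \ref{sec:classes} and $T,D$ of Section \ref{sec:doubling}. The set $Y=Z\cup Z_\epsilon$ has no chords of length less than $\epsilon$. So $\Sh_Y$ and $\Sh_Z$ are both smooth.

\begin{proposition}\label{prop:corepresent}
The category $\cC$ is smooth. For $K\in\End(\Sh_Y)$, the map
\[ \Hom(E,K)\to\Gamma(Z,\mu K),\qquad\psi\mapsto\psi_*u, \]
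is an isomorphism.
\end{proposition}

\begin{proof}
Since $\Sh_Y$ is smooth, the first two terms of \eqref{eq:sato} are continuous and corepresentable functors on $\End(\Sh_Y)$. Hence so is the third, which by (Z2) equals $\Gamma(Z,\mu K)\oplus\Gamma(A,\mu K)$. Its summand $\Gamma(Z,\mu K)$ is thus corepresented by a compact object $B$. The section $u$ defines a map $B\to E$.

To see that $BF\to EF$ is invertible for $F\in\Sh_Y$, it suffices to treat $K=[F,G]$ with $G\in\Sh_Y$. The map in question is then
\[ \Hom(EF,G)\to\Gamma(Z,\muhom(F,G)). \]
If $F\in\Sh_A$, both sides vanish. If $F\in\cC$, it is microlocalization, by the definition of $u$, and so it is invertible by Proposition \ref{prop:equivalence}. Every $F\in\Sh_Y$ is an extension of objects of these two kinds. So $B\simeq E$.

In particular $E$ is compact in $\End(\Sh_Y)$. It is then compact in the full subcategory $\End(\cC)$, which is closed under colimits.
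\end{proof}

\subsection{The absolute class}
For $K\in\End(\Sh_Y)$ we have
\begin{equation}\label{eq:vanishing}
\Hom(\one,DK)=\Hom(P_Y,DK)=0.
\end{equation}
The first equality holds because $DK\simeq DKP_Y$. The second holds because the values of $DK$ are right orthogonal to those of $P_Y$, by Lemma \ref{lem:double}(3). Also, cyclicity of the trace and Lemma \ref{lem:double}(2) give
\begin{equation}\label{eq:traces}
\Tr(TK)\xrightarrow{\sim}\Tr(P_YTK)\simeq\Tr(P_AK).
\end{equation}

\begin{proposition}\label{prop:absolute}
The class $\delta(u)\in\HH_{n-1}(\cC)$ is nondegenerate.
\end{proposition}

\begin{proof}
Let $K\in\End(\cC)$. We have $\psi_*\delta(u)=\delta(\psi_*u)$. So by Proposition \ref{prop:corepresent}, we must show that $\delta:\Gamma(Z,\mu K)\to\Tr(K)[1-n]$ is invertible.

We compare with $\delta$ for $DK$, along the map $DK\to K$. By (Z2) and Lemma \ref{lem:double}(1), the restriction of $\mu(DK)$ to $S^*M$ is supported in $Z$, and $\mu(TK)$ vanishes near $Z$. So $\Gamma(S^*M,\mu(DK))\simeq\Gamma(Z,\mu K)$. Since $P_AK=0$, we have $\Tr(DK)\simeq\Tr(K)$ by \eqref{eq:traces}. Finally, $\delta$ is invertible for $DK$ by \eqref{eq:sato} and \eqref{eq:vanishing}.
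\end{proof}

\subsection{The relative class}

\begin{proposition}\label{prop:relative}
The class $\theta\in\HH_n(\Sh_Z|\cC)$ is nondegenerate.
\end{proposition}

\begin{proof}
Its boundary is $\pm\delta(u)$, which was just treated. By cyclicity, the factorization \eqref{eq:functoriality} for $f$ is the trace of $E\to EP_Z\to P_Z$, and $S=P_ZP_AP_Z$. So for $K\in\End(\Sh_Z)$ we have $\Tr(SK)=\Tr(P_AK)$. For $\psi:P_Z\to K$, the class $\psi_*\theta$ is the image of $\theta$ under the trace of
\[ \Pi\to\Pi P_Z=P_AP_Z\xrightarrow{P_A\psi}P_AK. \]
Recall that the first map of \eqref{eq:sato} sends $\theta$ to the unit of $\Pi$. Hence the composite
\[ \Hom(\one,K)=\Hom(P_Z,K)\xrightarrow{\psi\mapsto\psi_*\theta}\Tr(P_AK)[-n]\to\Hom(\one,P_AK) \]
is induced by $K\to P_AK$.

By (Z2) and Lemma \ref{lem:double}(1), both $\mu(P_AK)$ and $\mu(TK)$ vanish on $S^*M$. So the first map of \eqref{eq:sato} is invertible for these two kernels. It remains to see that $\Hom(\one,-)$ inverts both maps
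\[ K\to TK\to P_AK. \]
It inverts the first by \eqref{eq:vanishing}. On the second it agrees with $\Tr[-n]$, so \eqref{eq:traces} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
Proposition \ref{prop:equivalence} identifies $\mu\Sh_Z(Z)$ with $\cC$, and microlocalization on $\Sh_Z$ with $Q_A=f^r$. Both categories are smooth by Propositions \ref{prop:smooth} and \ref{prop:corepresent}. Corollary \ref{cor:lifts}(1) and Proposition \ref{prop:relative} give the relative Calabi-Yau structure.

For admissible $A\subset A'$, the functor $P_{Z\cup A}:\cC(Z\cup A',A')\to\cC(Z\cup A,A)$ has right adjoint $Q_{A'}$, which commutes with microlocalization near $Z$. So this functor becomes the identity of $\mu\Sh_Z(Z)$. By Corollary \ref{cor:lifts}(1) it matches the two classes. As any two admissible sets lie in a third, the class is independent of choices.
\end{proof}

\section{Polarized contact manifolds}\label{sec:contact}
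An \emph{oriented stable polarization} of a cooriented contact manifold $(V,\xi)$ is an oriented real vector bundle $\sigma$ with an isomorphism $\xi\oplus\C^a\cong\sigma\otimes\C$. It determines a sheaf of categories $\mu\Sh$ on $V$ \cite{Sh,NS}. We use the following properties of that construction.
\begin{itemize}
\item It is compatible with open contact embeddings and with homotopies of stable polarizations.
\item On $S^*M$ with the polarization by fibers, it gives the sheaf $\mu\Sh$ used above.
\item On $V\times T^*L$ with the product polarization, the subsheaf of objects supported in $V\times L$ is the pullback of $\mu\Sh$ from $V$.
\end{itemize}
In particular, $\mu\Sh_{Z\times L}(Z\times L)$ is the category $\Fun(L,\mu\Sh_Z(Z))$ of local systems on $L$ with values in $\mu\Sh_Z(Z)$, compatibly with restriction to open subsets of $L$.

\subsection{Thickening by a torus}

\begin{lemma}\label{lem:embedding}
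Let $Z\subset V$ be as in Theorem \ref{thm:absolute}. There are a torus $L=(S^1)^r$, a closed oriented manifold $M$ of dimension $d+r+1$, and an open contact embedding into $S^*M$ of a neighborhood of $Z\times L\subset V\times T^*L$. It respects stable polarizations up to homotopy, and the image of $Z\times L$ has no short chords.
\end{lemma}

\begin{proof}
Let $\alpha$ be a contact form, with flow $\phi_t$, for which $Z$ has no short chords. Choose a real bundle $\eta$ of large rank with $\xi\oplus\eta\cong\sigma\oplus\R^b$ as real bundles. Its total space $M_0$ is orientable.

The pullback of $\alpha$ to $M_0$, restricted to the zero section, gives a contact embedding $V\to S^*M_0$. Along $V$, the polarization by fibers is isomorphic to $\xi\oplus\eta$. So the symplectic normal bundle $\nu$ satisfies
\[ \xi\oplus\nu\cong(\sigma\oplus\R^b)\otimes\C\cong\xi\oplus\C^r,\qquad r=a+b. \]
As $r$ is large, $U(r)\to U(d+r)$ is highly connected. This isomorphism is therefore homotopic to the sum of $\id_\xi$ and a trivialization of $\nu$. The contact neighborhood theorem \cite[Thm.~2.5.15]{Ge} now embeds a neighborhood of $Z\times0$ in $(V\times\C^r,\alpha+\lambda)$ into $S^*M_0$, where $\lambda$ is the radial Liouville form. The polarization by fibers pulls back, up to stable homotopy, to $\sigma\oplus\R^r$. Let $M$ be the double of a large compact domain in $M_0$.

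Choose small figure-eight curves in $\C$, the $i$th having two lobes of area $2^{-i}\kappa$. These are exact immersed circles of rotation number zero. Their product extends to a symplectic immersion $\iota$ of a neighborhood of $L\subset T^*L$ into $\C^r$, with $\lambda_{\mathrm{can}}-\iota^*\lambda=dh$. Both $\iota$ and $h$ may be taken small when $\kappa$ is small. The map
\[ \Psi(v,y)=(\phi_{h(y)}(v),\iota(y)) \]
is defined near $Z\times L$ and satisfies $\Psi^*(\alpha+\lambda)=\alpha+\lambda_{\mathrm{can}}$.

Suppose $y\ne y'$ in $L$ and $\iota(y)=\iota(y')$. Then $h(y)-h(y')$ is a nonempty signed sum of distinct numbers $2^{-i}\kappa$, so it is small and nonzero. Since $Z$ has no short chords, $\Psi$ is injective on the compact set $Z\times L$. It therefore embeds a neighborhood of it.

On contact hyperplanes, identified with the quotient by the Reeb field, $d\Psi=d\phi_{h(y)}\oplus d\iota$. The rotation numbers vanish, so $\iota^*\R^r$ is homotopic to the polarization of $T^*L$ by fibers. Thus $\Psi$ respects stable polarizations up to homotopy.

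Finally, $Z\times L$ has no short chords for $\alpha+\lambda_{\mathrm{can}}$. Extend this form from a neighborhood of the image to $S^*M$. Sufficiently short trajectories starting on the image stay in that neighborhood, so the image has no short chords.
\end{proof}

\subsection{Pushforward along the torus}

\begin{proof}[Proof of Theorem \ref{thm:absolute}]
Put $\cD=\mu\Sh_Z(Z)$. We apply Sections \ref{sec:classes}--\ref{sec:duality} to the set $Z\times L\subset S^*M$ of Lemma \ref{lem:embedding}. The resulting dualizable smooth category is $\cC\simeq\Fun(L,\cD)$. Let $p^*:\cD\to\cC$ form constant local systems, and let $i^*$ evaluate at a point, so that $i^*p^*=\id$.

\emph{Smoothness.} As a retract of $\cC$, the category $\cD$ is idempotent complete. For a diagram $(X_j)$ in $\cD$, the functor $\lim\Hom(X_j,-)$ is a retract of $\Hom(i^*\colim p^*X_j,-)$, hence is corepresentable. So $\cD$ has colimits, and colimits in $\cC$ are pointwise. Thus $p^*$ and $i^*$ are continuous, $\cD$ is presentable and dualizable, and $\cC=\cD\otimes\Loc(L)$.

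Let $p_!$ be the left adjoint of $p^*$, so that $p_!p^*=C_*(L)\otimes\id$. For $K\in\End(\cD)$, the complex $\Hom(\id,K)$ is naturally a retract of
\[ \Hom(p_!p^*,K)=\Hom(\id_\cC,p^*Kp_!). \]
The latter is continuous in $K$, so $\cD$ is smooth.

\emph{The class.} Let $c$ be a generator of $H^r(L,k)$, pulled back to $Z\times L$. It comes from $H^r_c(O,k)$, where $O$ is the product of $Z$ with an open ball in $L$. We have $\Gamma_c(O,k)=\Gamma(Z,k)[-r]$, so Corollary \ref{cor:lifts}(2) lifts $\delta(cu)$ to $\HC^-_d(\cC)$. Hence
\[ \vartheta=\HH(p_!)(\delta(cu))\in\HH_d(\cD) \]
lifts to $\HC^-_d(\cD)$.

\emph{Nondegeneracy.} By Proposition \ref{prop:corepresent}, there is $\gamma:\id_\cC\to\id_\cC[r]$ with $\gamma_*u=cu$. Thus $\delta(cu)=\gamma_*\delta(u)$, up to sign. For $F\in\cC$, let $\psi:E\to[F,F]$ correspond to $\id_F$. The microlocalization of $\gamma_F$ is $\psi_*\gamma_*u=c\,\psi_*u=c\cdot\id$. So $\gamma$ acts on each object as multiplication by $c$.

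Since $\Loc(L)$ is the category of modules over $k[x_1^{\pm1},\dots,x_r^{\pm1}]$, we have $\id_\cC^!=\id_\cD^!\otimes\id[-r]$. Fix $X\in\cD$ and put $X'=\id_\cD^!X[d]$. By Proposition \ref{prop:absolute}, $\delta(u)$ gives an isomorphism
\[ \beta\in\Hom(p^*X',p^*X)=\Hom(X',X)\otimes C^*(L). \]
Its component $\beta_0=i^*\beta$ along $H^0(L)$ is invertible. As $c$ has top degree, $\delta(cu)$ gives the map $\pm c\beta=\pm\beta_0\otimes c:p^*X'\to p^*X[r]$.

By \eqref{eq:functoriality}, the map $X'\to X$ given by $\vartheta$ is the composite
\[ X'\to C_*(L)\otimes X'[-r]\xrightarrow{\ \pm p_!(\beta_0\otimes c)\ }C_*(L)\otimes X\to X. \]
Here the last arrow is the counit. The first is the dual of the counit, which is given by a generator $[L]$ of $H_r(L,k)$. The composite is $\pm\langle c,[L]\rangle\beta_0$, so it is invertible. Hence $\vartheta$ is nondegenerate.
\end{proof}

\section{Examples}

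\subsection{Liouville manifolds}
Let $(X,\lambda)$ be an exact symplectic manifold of dimension $2d$ with an oriented stable polarization. Microsheaves on a subset $Z\subset X$ are by definition microsheaves on $(X\times\R,\lambda+dt)$ supported in $Z\times0$ \cite{NS}. The Reeb flow is translation in $t$, so $Z\times0$ has no chords at all. Theorem \ref{thm:absolute} therefore applies to every compact $Z\subset X$. Taking $Z$ to be the core proves Corollary \ref{cor:liouville}.

\subsection{Anosov flows}\label{sec:anosov}
Let the smooth vector field $v$ generate an Anosov flow on a closed oriented $n$-manifold $M$. Let $Z\subset S^*M$ consist of the covectors annihilating the weak stable distribution. It is a topological sphere bundle over $M$. Its dimension is thus at least $n$, whereas Legendrians have dimension $n-1$.

\begin{corollary}
The set $Z$ has no short chords. Hence $\mu\Sh_Z(Z)\to\Sh_Z(M)$ is a functor of smooth categories with a relative Calabi-Yau structure of dimension $n$.
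\end{corollary}

\begin{proof}
The lift of the flow to $T^*M$ has Hamiltonian $h(p)=p(v)$, and it uniformly contracts the covectors in $\widehat Z$. Average a metric on $T^*M$ over a long time interval of this flow. For the new metric, $|p|$ has negative derivative along the lifted flow at every nonzero $p\in\widehat Z$. By antisymmetry of the Poisson bracket, $h$ has nonzero derivative there along the geodesic flow. Since $h$ vanishes on the compact set $Z$, there are no short chords.
\end{proof}

For Floer theory associated to Anosov flows in dimension three, see \cite{CLMM}.

\begin{example}
Take the suspension flow of a matrix in $SL_2(\mathbb Z)$ of trace greater than $2$. The group $\Gamma=\pi_1(M)=\mathbb Z^2\rtimes\mathbb Z$ acts by affine maps on the line of weak stable leaves in the universal cover $\R^3$. All its orbits on this line are dense. By \cite[Prop.~5.4.5]{KS}, $\Sh_Z(M)$ consists of the sheaves locally constant along leaves, so
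\[ \Sh_Z(M)\simeq\Sh(\R)^\Gamma. \]
This category of equivariant sheaves on the line is therefore smooth, and is relative Calabi-Yau of dimension three.

It contains objects which are not locally constant, such as the sum of the skyscrapers along an orbit. By density of orbits, the microsupport of any such object contains a whole three-dimensional component of $Z$, so the object is not constructible. Over a foliation box in $M$, the corresponding category is that of all sheaves on an interval. It is not smooth, since $k_\Delta$ is not compact.
\end{example}

\subsection{Sets with short chords}

\begin{proposition}\label{prop:sharp}
For every $M$ there is a compact countable union $Z\subset S^*M$ of smooth Legendrians for which $\Sh_Z(M)$ is not smooth. For closed $Z\subset S^*S^1$, the category $\Sh_Z(S^1)$ is smooth if and only if $Z$ has no short chords.
\end{proposition}

\begin{proof}
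Use the geodesic flow. In $\End(\Sh_Z)$ we have $\id=\colim_{s\to0^+}P_ZR_{-s}$. If $\id$ is compact, then $P_ZR_{-s}\to\id$ has a section for some $s>0$. For this $s$, the map $R_{-s}F\to F$ is nonzero for every nonzero $F\in\Sh_Z$.

Let $F_0$ be the constant sheaf on a small open ball, and put $\Lambda=\ms(F_0)$ and $Z=\Lambda\cup\bigcup_{j\ge1}\Lambda_{1/j}$. For large $j$, the sheaf $W_{1/j}F_0$ is a nonzero object of $\Sh_Z$. By (F3), its continuation maps of length at least $2/j$ vanish. So $\Sh_Z$ is not smooth.

On $S^1$, a short chord of length $t$ gives a half-open interval of length $t$ whose constant sheaf lies in $\Sh_Z$. The functor $R_{-s}$ translates this sheaf by $s$, so the continuation map vanishes when $t<s$ and $s$ is small. Hence arbitrarily short chords rule out smoothness. The converse is Proposition \ref{prop:smooth}.
\end{proof}

\end{document}
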